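\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[width=16.5cm,height=23cm]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Kinf}{\mathbf{K}^{\mathrm{inf}}}
\newcommand{\TC}{\mathbf{TC}}
\newcommand{\THH}{\mathbf{THH}}
\newcommand{\MHH}{\mathbf{MHH}}
\newcommand{\SH}{\mathscr{SH}}
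\newcommand{\R}{\mathscr{R}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sper}{\operatorname{Sper}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Be}{\operatorname{Re}}
\newcommand{\colim}{\operatorname*{colim}}

\begin{document}

\title{The cyclotomic trace for motivic ring spectra over perfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Dundas--Goodwillie--McCarthy theorem for motivic ring spectra that are connective in the homotopy $t$-structure.
For the passage from the motivic sphere to motivic cohomology, which is not a nilpotent extension, we show that relative $K$-theory and relative topological cyclic homology differ by an explicit term supported on the orderings of the base field.
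As applications, we detect Milnor $K$-theory in the relative $K$-groups by means of motivic Hochschild homology, and we compare the $K$-theory of the complex motivic sphere with Waldhausen's $A$-theory of a point at every positive chromatic height.
\end{abstract}

\section{Introduction}

Fix a perfect field $F$ and an associative ring spectrum $\R$ in the stable motivic homotopy category $\SH(F)$.
The compact $\R$-modules form a stable $\infty$-category $\Perf(\R)$.
Its nonconnective algebraic $K$-theory and its topological cyclic homology are related by the cyclotomic trace
\begin{equation}\label{eq:trace}
\K(\R)\longrightarrow\TC(\R).
\end{equation}
For the sphere $\one$, the source is the $K$-theory of compact motivic spectra, a form of Waldhausen's $A$-theory studied by R\"ondigs \cite{Ron}.
For the motivic cohomology spectrum $\M\ZZ$ in characteristic zero, it is the $K$-theory of Voevodsky's geometric motives \cite{RO}.

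In topology, Hochschild homology calculations lead to $K$-theory through the theorem of Dundas, Goodwillie and McCarthy \cite{DGM}: the trace computes the relative $K$-theory of a nilpotent extension of connective ring spectra.
The basic case is $\Sph\to\ZZ$.
Dundas, Hill, Ormsby and {\O}stv{\ae}r \cite{DHOO} introduced motivic Hochschild homology $\MHH$ and calculated it for $\M\FF_p$ over algebraically closed fields.
Our aim is to supply the theorem that makes trace methods apply to motivic ring spectra.

Connectivity refers to Morel's homotopy $t$-structure, so $\pi_0\R$ is a ring in homotopy modules.
For an invariant $E$ we write $E(\R,\R')$ for the fiber of $E(\R)\to E(\R')$.

\begin{theorem}\label{thm:A}
Let $\R\to\R'$ be a map of connective motivic ring spectra over a perfect field such that $\pi_0\R\to\pi_0\R'$ is surjective with nilpotent kernel.
For every prime $p$, the cyclotomic trace is an equivalence
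\[
\K(\R,\R')/p\xrightarrow{\ \simeq\ }\TC(\R,\R')/p .
\]
Rationally, $\K(\R,\R')_\QQ\simeq\Sigma\bigl(\THH(\R,\R')_\QQ\bigr)_{hS^1}$.
\end{theorem}

The ring spectra need not be commutative, oriented, cellular or effective, and $p$ may be the characteristic of $F$.
Corollary \ref{cor:base} extends the first assertion to bases such as $\Spec\ZZ$.

The motivic counterpart of $\Sph\to\ZZ$ is $\one\to\M\ZZ$.
It does not satisfy the hypothesis, because the kernel on $\pi_0$ is generated by the Hopf map $\eta$, which is not nilpotent over any field.
We determine the exact effect of this.
Let $\Kinf$ be the fiber of the cyclotomic trace, let $\Sper F$ be the profinite space of orderings of $F$, and let $C(\Sper F,-)$ denote locally constant functions.

\begin{theorem}\label{thm:B}
For every perfect field $F$ and every prime $p$ there is a cofiber sequence
\[
C\bigl(\Sper F,\Kinf(\ZZ,\FF_2)\bigr)/p\longrightarrow\K(\one,\M\ZZ)/p\longrightarrow\TC(\one,\M\ZZ)/p .
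\]
The second map is an equivalence if and only if $-1$ is a sum of squares in $F$.
\end{theorem}

We call such fields \emph{nonreal}.
In topology, the first $p$-torsion in $\K(\Sph,\ZZ)$ lies in degree $2p-2$.
Motivically it can occur in half this degree, and it depends on the arithmetic of $F$.

\begin{theorem}\label{thm:C}
Let $F$ be a nonreal perfect field and $p$ an odd prime different from its characteristic.
Then $\K_j(\one_{(p)},\M\ZZ_{(p)})=0$ for $j<p-1$, and the Milnor $K$-group $K^M_{p-1}(F)/p$ is a direct summand of $\K_{p-1}(\one_{(p)},\M\ZZ_{(p)})$.
\end{theorem}

The summand is detected by the class $\sigma\xi_1$ in motivic Hochschild homology.
Over algebraically closed fields, this class reduces to the first of the $\tau$-torsion classes found in \cite{DHOO}.
For such fields the summand vanishes, and we can compare with topology.

\begin{theorem}\label{thm:D}
Let $F\subseteq\CC$ be algebraically closed, and consider the square given by Betti realization
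\begin{equation}\label{eq:betti}
\vcenter{\xymatrix{\K(\one)\ar[r]\ar[d]&\K(\M\ZZ)\ar[d]\\ \K(\Sph)\ar[r]&\K(\ZZ).}}
\end{equation}
\begin{enumerate}
\item[(i)] It is cartesian after $T(n)$-localization, for all $n\geq1$ and all primes.
For $n\geq2$ we have $L_{T(n)}\K(\one)\simeq L_{T(n)}\K(\Sph)$.
\item[(ii)] If the upper row is formed with cellular modules, the square is cartesian integrally.
The $K$-theory of compact cellular motivic spectra is $\K(\Sph)\oplus\bigoplus_{q\in\ZZ\smallsetminus\{0\}}\K(\ZZ)$.
\end{enumerate}
\end{theorem}

We do not know whether \eqref{eq:betti} itself is cartesian.

The closest earlier result is due to Elmanto and Sosnilo \cite{ES}.
They ask for which exact functors the trace gives a cartesian square, and they prove that it does for nilpotent extensions of categories with bounded weight structures.
Their motivic application uses the Chow weight structure, with the characteristic inverted.
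That structure is not available for the sphere, since $\eta$ has negative Chow degree.
Connectivity of $\R$ does not give connective mapping spectra between the generators either, since varieties have higher sheaf cohomology.
R\"ondigs \cite{Ron} showed that $\K(\Sph)$ is a retract of motivic $A$-theory over $\CC$.
Heine and {\O}stv{\ae}r \cite{HO} recently constructed an additive $K$-theory with values in motivic spectra and identified its first derivative.
We work with the spectrum \eqref{eq:trace} and identify the whole relative term.

Our method is indebted to the birational motives of Kahn and Sujatha \cite{KS}, and to Bondarko's work on Gersten weight structures and on the dimension and slice filtrations \cite{Bon1,Bon2}; see also \cite{BK}.
The proofs proceed as follows, where $\G=S^{1,1}$.
\begin{enumerate}
\item[Step 1] We filter $\Perf(\R)$ by giving the free module on $\G^i\wedge X_+$ the size $i+\dim X$.
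The $n$th layer consists of the modules of size at most $n$, modulo the twists of those of size at most $n-1$.
\item[Step 2] Proposition \ref{prop:layers} shows that each layer is a filtered colimit of categories of perfect modules over \emph{connective} ring spectra.
\item[Step 3] Proposition \ref{prop:change} describes the effect of $\R\to\R'$ on these ring spectra.
Theorem \ref{thm:A} then follows from its topological counterpart.
\item[Step 4] Lemma \ref{lem:positive} shows that $\eta$ generates a locally nilpotent ideal in each layer with $n\geq1$, even over a real field.
The zeroth layer contributes a Milnor square, which accounts for $\Sper F$ in Theorem \ref{thm:B}.
\item[Step 5] In Section \ref{sec:calc} we combine the filtration with the dual motivic Steenrod algebra and with Levine's comparison theorem to prove Theorems \ref{thm:C} and \ref{thm:D}.
\end{enumerate}

\subsection{Notation}
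Smooth schemes are separated and of finite type over $F$. Modules are right modules.
\medskip

\begin{tabular}{l|l}
$p$, $F$ & prime number, perfect base field\\
$\one$, $\G$ & motivic sphere, suspension spectrum of $(\mathbb{G}_m,1)$\\
$\eta\colon\G\to\one$, $\rho\colon\one\to\G$ & Hopf map, class of $-1$\\
$N(X)$, $N(F)$ & the spectra $\map(X_+,N)$ and $\map(\one,N)$, for $N\in\SH(F)$\\
$\pi_jN$ & $j$th homotopy module of $N$\\
$\pi_j(N)_i(L)$ & $\colim_U\pi_j\bigl((\G^i\wedge N)(U)\bigr)$, over smooth models $U$ of a function field $L$\\
$GW(L)\supseteq I(L)$ & Grothendieck--Witt ring, ideal of classes of rank zero\\
$E(\R)$ & value of an invariant $E$ on $\Perf(\R)$
\end{tabular}

\section{Connective motivic ring spectra}

We use the following properties of the homotopy $t$-structure, due to Morel \cite{Mor}; see also \cite[\S2]{Hoy}.
The connective objects are generated under colimits and extensions by the $\G^i\wedge X_+$ with $i\in\ZZ$ and $X$ smooth.
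A spectrum $N$ is $m$-connective if and only if all the \emph{stalks} $\pi_j(N)_i(L)$ with $j<m$ vanish.
Stalks are exact on the heart.
Connectivity is additive under smash products, and $\pi_0$ is symmetric monoidal on connective objects.
An ideal $J\subseteq\pi_0\R$ is \emph{nilpotent} if the multiplication $J^{\otimes r}\to\pi_0\R$ is zero for some $r$.

\subsection{Truncating invariants}

A localizing invariant $E$ of small stable idempotent complete $\infty$-categories is \emph{truncating} if $E(A)\simeq E(\pi_0A)$ for every connective ring spectrum $A$.
Land and Tamme \cite[Corollaries 3.5 and 3.6]{LT} show that such an $E$ inverts quotients of rings by nilpotent ideals and sends Milnor squares of rings to cartesian squares.

\begin{defn}
A localizing invariant is \emph{continuous} if it preserves filtered colimits of categories whose topological Hochschild homology is connective.
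\end{defn}

The invariant $\Kinf/p$ is truncating by \cite{DGM}.
It is continuous because $\K$ and $\THH$ preserve filtered colimits, and $\TC/p$ preserves colimits of connective cyclotomic spectra \cite[Corollary 2.15]{CMM}.

Call a two-sided ideal of a ring \emph{locally nilpotent} if every finitely generated two-sided ideal contained in it is nilpotent.

\begin{lemma}\label{lem:nil}
A continuous truncating invariant inverts every map $A\to A'$ of connective ring spectra that is surjective on $\pi_0$ with locally nilpotent kernel.
\end{lemma}
\begin{proof}
The ring $\pi_0A'$ is a filtered colimit of quotients of $\pi_0A$ by nilpotent ideals.
\end{proof}

\subsection{A filtration by dimension and twist}

Let $\R$ be a connective motivic ring spectrum.

\begin{defn}\label{def:filtration}
For $n\geq0$, let $\D_n(\R)\subseteq\Perf(\R)$ be the thick subcategory generated by the modules
\[
\G^i\wedge X_+\wedge\R,\qquad i\geq0,\quad X\text{ smooth},\quad i+\dim X\leq n.
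\]
Set $\D_{-1}(\R)=0$.
The $n$th \emph{layer} $\Q_n(\R)$ is the idempotent completion of $\D_n(\R)/(\G\wedge\D_{n-1}(\R))$.
\end{defn}

The category $\Perf(\R)$ is the increasing union of the $\G^{-n}\wedge\D_{2n}(\R)$.
Each of these has a finite filtration
\begin{equation}\label{eq:filtration}
\G^{n}\wedge\D_0\ \subseteq\ \G^{n-1}\wedge\D_1\ \subseteq\ \dots\ \subseteq\ \G^{-n}\wedge\D_{2n}
\end{equation}
with quotients $\Q_0,\dots,\Q_{2n}$.

Fix $n$.
Call $N\in\SH(F)$ \emph{$n$-local} if $(\G^{-i}\wedge N)(Z)=0$ for all $i\geq1$ and all smooth $Z$ with $i+\dim Z\leq n$.
An $\R$-module is $n$-local exactly when it is right orthogonal to $\G\wedge\D_{n-1}(\R)$.
Let $\ell$ be the localization of $\Mod(\R)$ onto these modules.
Its kernel is generated by compact objects.
Hence $\ell$ preserves colimits, and by the Neeman--Thomason localization theorem
\begin{equation}\label{eq:maps}
\map_{\Q_n(\R)}(M,N)\simeq\map_\R(M,\ell N)\qquad\text{for }M,N\in\D_n(\R).
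\end{equation}
We call a stalk $\pi_j(N)_{-i}(L)$ \emph{admissible} if $i\geq1$ and $i+\operatorname{trdeg}_FL\leq n$.

\begin{lemma}\label{lem:local}
A motivic spectrum $N$ is $n$-local if and only if all its admissible stalks vanish.
In that case $\pi_j(N(X))\cong\pi_j(N)_0(F(X))$ for every connected smooth $X$ of dimension at most $n$.
\end{lemma}
\begin{proof}
Let $U\subseteq Z$ be a dense open subscheme of a smooth scheme.
Since $F$ is perfect, the complement has a finite stratification by smooth subschemes with trivial normal bundles.
By homotopy purity, $Z/U$ is therefore a finite extension of spectra
\begin{equation}\label{eq:purity}
\Sigma^c\G^c\wedge Z'_+,\qquad c\geq1,\quad Z'\text{ smooth},\quad c+\dim Z'\leq\dim Z.
\end{equation}
If $N$ is $n$-local, it follows that $N(X)\simeq N(U)$ for every dense open $U\subseteq X$.
This gives the last assertion, and the admissible stalks vanish by definition.

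Conversely, suppose that they vanish.
We prove $(\G^{-i}\wedge N)(Z)=0$ for $i\geq1$ and $i+\dim Z\leq n$ by induction on $\dim Z$.
By \eqref{eq:purity} and the inductive hypothesis, this spectrum is unchanged when $Z$ is replaced by a dense open subscheme.
Its homotopy groups are thus sums of admissible stalks.
\end{proof}

\begin{lemma}\label{lem:cells}
If the admissible stalks of an $\R$-module $N$ vanish in degrees $j<m$, then the fiber of $N\to\ell N$ is $m$-connective.
\end{lemma}
\begin{proof}
Put $N_0=N$.
Form $N_{s+1}$ by coning off all homotopy classes of module maps
\[
\Sigma^j\G^i\wedge Z_+\wedge\R\longrightarrow N_s,\qquad j\geq m,\quad i\geq1,\quad i+\dim Z\leq n,
\]
and let $N_\infty$ be the colimit.
The fiber $\Phi$ of $N\to N_\infty$ is $m$-connective, and $\ell\Phi=0$.
By compactness, the admissible stalks of $N_\infty$ vanish in degrees $j\geq m$.
In degrees $j<m$ they vanish by the exact sequence $\pi_jN\to\pi_jN_\infty\to\pi_{j-1}\Phi=0$.
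Lemma \ref{lem:local} shows that $N_\infty$ is $n$-local, so $N_\infty\simeq\ell N$.
\end{proof}

For $X$ smooth of dimension at most $n$, we also write $X$ for the image of $X_+\wedge\R$ in $\Q_n(\R)$.
Let $A_n(\R,X)$ be its endomorphism ring spectrum.
By \eqref{eq:purity}, dense open immersions become equivalences in $\Q_n(\R)$.

\begin{proposition}\label{prop:layers}
The ring spectra $A_n(\R,X)$ are connective, and $\Q_n(\R)$ is a filtered union of subcategories $\Perf(A_n(\R,X))$.
The categories $\Q_n(\R)$, $\D_n(\R)$ and $\Perf(\R)$ have connective topological Hochschild homology.
\end{proposition}
\begin{proof}
Lemma \ref{lem:cells} with $m=0$ shows that $\ell(X_+\wedge\R)$ is connective.
By \eqref{eq:maps} and Lemma \ref{lem:local}, the homotopy groups of $A_n(\R,X)$ are sums of its stalks.
The objects $X$ generate $\Q_n(\R)$ and are closed under finite sums, which gives the filtered union.
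The last assertion follows from \eqref{eq:filtration}, since $\THH$ is localizing and preserves filtered colimits.
\end{proof}

The next lemma reassembles the layers.

\begin{lemma}\label{lem:assembly}
Let $E$ be a continuous localizing invariant and $\R\to\R'$ a map of connective motivic ring spectra.
Consider a commutative square of exact functors
\[
\xymatrix{\Perf(\R)\ar[r]\ar[d]&\Perf(\R')\ar[d]\\ \C\ar[r]&\C'.}
\]
Suppose that $E(\Q_n(\R),\Q_n(\R'))=0$ for all $n\geq1$, and that
\[
E\bigl(\G^q\wedge\D_0(\R),\G^q\wedge\D_0(\R')\bigr)\longrightarrow E(\C,\C')
\]
is an equivalence for all $q\geq0$.
Then $E(\R,\R')\to E(\C,\C')$ is an equivalence.
\end{lemma}
\begin{proof}
By \eqref{eq:filtration}, the relative term of $\G^{-n}\wedge\D_{2n}$ agrees with that of $\G^n\wedge\D_0$, and hence maps by an equivalence to $E(\C,\C')$.
By Proposition \ref{prop:layers}, we may pass to the colimit over $n$.
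\end{proof}

\subsection{Change of rings}

Let $\R\to\R'$ be a map of connective motivic ring spectra whose fiber $\I$ is connective.
Equivalently, the map is surjective on $\pi_0$.
All schemes in this subsection, up to the proof of Theorem \ref{thm:A}, are smooth of dimension at most $n$.
A homotopy class $X\to Y$ in $\Q_n(\R)$ is a \emph{kernel morphism} if it vanishes in $\Q_n(\R')$.

\begin{proposition}\label{prop:change}
\begin{enumerate}
\item[(i)] If $\I$ is $m$-connective, with $m\geq0$, then so is the fiber of
$\map_{\Q_n(\R)}(X,Y)\to\map_{\Q_n(\R')}(X,Y)$.
\item[(ii)] A composite $X\to Y$ of $r\geq1$ kernel morphisms is represented, on some dense open $U\subseteq X$, by a composite
\[
U_+\longrightarrow Y_+\wedge\I^{\wedge r}\longrightarrow Y_+\wedge\R
\]
whose second map is induced by multiplication.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $N=\ell(Y_+\wedge\R)$ and $N'=N\wedge_\R\R'$, and let $\ell'$ be the localization functor for $\R'$.
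Extension of scalars sends the kernel of $\ell$ into the kernel of $\ell'$, so $\ell'N'\simeq\ell'(Y_+\wedge\R')$.
In the cofiber sequence
\[
N\wedge_\R\I\longrightarrow N\longrightarrow N'
\]
the first term is $m$-connective and the second is $n$-local.
Thus the admissible stalks of $N'$ vanish in degrees $j\leq m$.
By Lemma \ref{lem:cells}, the fiber of $N'\to\ell'N'$ is $(m+1)$-connective.
Consequently the fiber $\Phi$ of $N\to\ell'N'$ is $m$-connective, and $\pi_m(N\wedge_\R\I)\to\pi_m\Phi$ is surjective.
The spectrum $\Phi$ is $n$-local, and the fiber in (i) is $\Phi(X)$.
Lemma \ref{lem:local} proves (i).

Now take $m=0$.
The cofiber of $Y_+\wedge\R\to N$ is $1$-connective by Lemma \ref{lem:cells}.
Hence both maps in
\[
\pi_0(Y_+\wedge\I)\longrightarrow\pi_0(N\wedge_\R\I)\longrightarrow\pi_0\Phi
\]
are surjective.
Taking stalks at the generic points of $X$ proves (ii) for $r=1$.

For $r>1$, write the composite as $gf$, where $f\colon X\to X'$ is a kernel morphism and $g$ is represented by $V_+\to Y_+\wedge\I^{\wedge(r-1)}$ on a dense open $V\subseteq X'$.
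Since $V\simeq X'$ in the layer, we may regard $f$ as a kernel morphism $X\to V$.
Represent it by $U_+\to V_+\wedge\I$.
Then $U_+\to V_+\wedge\I\to Y_+\wedge\I^{\wedge r}$ represents $gf$.
\end{proof}

\begin{corollary}\label{cor:connectivity}
If $\I$ is $m$-connective with $m\geq1$, then $\K(\R,\R')$ is $(m+1)$-connective.
\end{corollary}
\begin{proof}
This holds for connective ring spectra \cite[Lemma 2.4]{LT}.
Apply it to the maps $A_n(\R,X)\to A_n(\R',X)$, and pass to filtered colimits and extensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $J$ be the kernel on $\pi_0$, and suppose that $J^{\otimes r}\to\pi_0\R$ is zero.
The map $\pi_0(Y_+\wedge\I^{\wedge r})\to\pi_0(Y_+\wedge\R)$ factors through $\pi_0(Y_+)\otimes J^{\otimes r}$ and is zero.
By Proposition \ref{prop:change}, any composite of $r$ kernel morphisms vanishes.
Thus $\pi_0A_n(\R,X)\to\pi_0A_n(\R',X)$ is surjective with nilpotent kernel, for all $n\geq0$ and all $X$.
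By Lemma \ref{lem:nil} and Proposition \ref{prop:layers}, every continuous truncating invariant $E$ inverts $\Q_n(\R)\to\Q_n(\R')$.
Lemma \ref{lem:assembly} with $\C=\C'=0$ gives $E(\R,\R')=0$.
The case $E=\Kinf/p$ is the first assertion.

For the rational assertion we use the theorem of Elmanto and Sosnilo \cite{ES}: every truncating invariant, continuous or not, inverts a nilpotent extension of boundedly weighted categories.
The generators $X$ of a layer have connective mapping spectra, so their retracts form the heart of a bounded weight structure.
The functor on hearts is full on homotopy categories, and its kernel has vanishing $r$th power.
It is essentially surjective because idempotents lift.
So it is a nilpotent extension, and every truncating invariant inverts $\G^{-n}\wedge\D_{2n}(\R)\to\G^{-n}\wedge\D_{2n}(\R')$.

By Goodwillie's theorems, $\mathrm{HP}(-\otimes\QQ)$ and the fiber of $\K_\QQ\to\mathrm{HC}^-(-\otimes\QQ)$ are truncating; see \cite[\S3]{LT}.
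On the relative terms of these functors we obtain equivalences
\[
\K_\QQ\xrightarrow{\ \simeq\ }\mathrm{HC}^-(-\otimes\QQ)\xleftarrow{\ \simeq\ }\Sigma(\THH_\QQ)_{hS^1},
\]
natural in $n$.
The outer terms commute with the colimit over $n$.
\end{proof}

\begin{corollary}\label{cor:base}
Let $S$ be a noetherian scheme of finite dimension with perfect residue fields.
Let $\R\to\R'$ be a map of ring spectra in $\SH(S)$ whose pullback to each residue field satisfies the hypotheses of Theorem \ref{thm:A}.
Then $\K(\R,\R')/p\simeq\TC(\R,\R')/p$.
\end{corollary}
\begin{proof}
Let $Z\subseteq S$ be closed and let $z$ be a generic point of $Z$.
Localization and continuity for $\SH$ \cite{CD} give an exact sequence
\[
\colim_{Z'}\Perf(\R_{Z'})\longrightarrow\Perf(\R_Z)\longrightarrow\Perf(\R_z),
\]
natural in $\R$, where $Z'$ runs over the closed subsets of $Z$ not containing $z$.
Noetherian induction shows first that these categories have connective $\THH$, and then that $\Kinf(\R_Z,\R'_Z)/p=0$.
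\end{proof}

\section{The motivic sphere and motivic cohomology}

We turn to $\one\to\M\ZZ$.
Both spectra are connective, with $\pi_0\one=K^{MW}_*$ and $\pi_0\M\ZZ=K^{MW}_*/\eta$ \cite{Mor}.
In particular $\pi_0(\one)_0(L)=GW(L)$, the image of $\eta^r$ in this ring is $I^r(L)$, and $\eta[a]=\langle a\rangle-1$ for $a\in L^\times$.

We also need Bachmann's theorem \cite{Bac} that $\SH(F)[\rho^{-1}]$ is the category of sheaves of spectra on $\Sper F$.
As $\Sper F$ is profinite, this category is generated by its unit.
The map on stalks induced by $\one\to\one[\rho^{-1}]$ is the signature $GW(L)\to C(\Sper L,\ZZ)$.
The relation $(2+\eta\rho)\rho=0$ then gives $\pi_0(\M\ZZ[\rho^{-1}])_0(L)=C(\Sper L,\FF_2)$.
Finally, $\one[1/2]$ splits as $\one^+\times\one^-$, where $\eta$ vanishes on $\one^+$ and $\one^-=\one[1/2,\rho^{-1}]$.

Until the proof of Theorem \ref{thm:real}, \emph{we assume that $F$ is the perfect closure of a finitely generated field}.

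\subsection{Powers of the Hopf map}

\begin{lemma}\label{lem:forms}
For each $n$ there is a $c\geq1$ such that the signature
\[
I^r(L)\longrightarrow C(\Sper L,2^r\ZZ)
\]
is bijective for all $r\geq c$ and all finitely generated $L/F$ of transcendence degree at most $n$.
In particular, $I^{c+s}(L)=2^sI^c(L)$ for $s\geq0$.
\end{lemma}
\begin{proof}
In characteristic $2$ we have $[L:L^2]\leq2^n$, so $I^{n+1}(L)=0$, and $\Sper L$ is empty.
Otherwise the cohomological $2$-dimension of $L(\sqrt{-1})$ is bounded in terms of $F$ and $n$.
The Milnor conjecture \cite{OVV} and the Arason--Pfister theorem give a uniform $c$ with $I^c(L(\sqrt{-1}))=0$.
For $r\geq c$, it follows that $I^r(L)$ is torsion free and $I^{r+1}(L)=2I^r(L)$ \cite[\S35]{EKM}.
The colimit of the groups $I^r(L)$ under multiplication by $2$ is identified with $C(\Sper L,\ZZ)$ by the normalized signatures \cite{AK}, which proves the claim.
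\end{proof}

To apply this to varieties we use framed transfers.
For an $F$-scheme $Z$, put $N(Z)=\map_{\SH(Z)}(\one,N_Z)$.
This depends only on $Z_{\mathrm{red}}$.
A finite syntomic map $f\colon Z\to\Spec L$ with a stable trivialization of its cotangent complex has a Gysin map $f_!\colon N(Z)\to N(\Spec L)$, natural in $N$.
For smooth $W$, the group $\pi_0(W_+)_0(L)$ is generated by the classes $f_!(w)$ with $w\colon Z\to W$.
Indeed, it is generated by framed correspondences \cite{GP}, \cite[\S3.5]{EHKSY1}, and framed transfers are Gysin maps \cite[\S3.3]{EHKSY2}.

Take $W=\mathbb{G}_m^r\times Y$, so that $\G^r\wedge Y_+$ is a retract of $W_+$.
We conclude that the image of $\eta^r$ in $\pi_0(Y_+)_0(L)$ is generated by classes
\begin{equation}\label{eq:transfers}
f_!(\gamma\cdot y),\qquad y\colon Z\to Y,\quad\gamma\in I^r(Z_{\mathrm{red}}).
\end{equation}
Conversely, each class \eqref{eq:transfers} lies in the image of $\eta^r$, by naturality of $f_!$.

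\subsection{The positive layers}

\begin{lemma}\label{lem:positive}
Let $\mathfrak j$ be the kernel of the surjection $\pi_0A_n(\one,X)\to\pi_0A_n(\M\ZZ,X)$.
If $n\geq1$, then $\mathfrak j$ is locally nilpotent.
If $F$ is nonreal, then $\mathfrak j$ is nilpotent for every $n\geq0$.
\end{lemma}
\begin{proof}
Let $\I$ be the fiber of $\one\to\M\ZZ$.
The homotopy modules $\pi_0\I$ and $\pi_0\G$ have the same image in $\pi_0\one$.
By right exactness of the tensor product, the image of $\pi_0(X_+\wedge\I^{\wedge r})$ in $\pi_0(X_+)$ is the image of $\eta^r$.
By Proposition \ref{prop:change}(ii), an element of $\mathfrak j^r$ is therefore given, at each generic point of $X$, by a sum of classes \eqref{eq:transfers}.
Conversely, such sums with $r\geq1$ define elements of $\mathfrak j$.
Lemma \ref{lem:forms} now yields
\begin{equation}\label{eq:divisible}
\mathfrak j^{c+s}\subseteq2^s\mathfrak j\qquad\text{for all }s\geq0.
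\end{equation}
If $F$ is nonreal, then all the groups $I^c(Z_{\mathrm{red}})$ vanish, and $\mathfrak j^c=0$.

Suppose $n\geq1$. We claim that $\mathfrak j[1/2]=0$.
The localization $\ell$ for the sphere kills $\G$, hence also the retract $\G\wedge\one^-\simeq\one^-$ of $\G[1/2]$.
Since $\one^-$ generates $\Mod(\one^-)$, it follows that $\ell(X_+\wedge\one^-)=0$.
Thus
\[
\ell(X_+)[1/2]\simeq\ell(X_+\wedge\one^+).
\]
Elements of $\mathfrak j$ are represented by multiples of $\eta$, and these vanish in $X_+\wedge\one^+$.
This proves the claim.

A finitely generated two-sided ideal $\mathfrak a\subseteq\mathfrak j$ is thus killed by some $2^s$.
By \eqref{eq:divisible}, we get $\mathfrak a^{c+s+1}\subseteq\mathfrak a\cdot2^s\mathfrak j=0$.
\end{proof}

\subsection{The zeroth layer}

\begin{lemma}\label{lem:zero}
Every continuous truncating invariant sends the following square to a cartesian square:
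\[
\xymatrix{\D_0(\one)\ar[r]\ar[d]&\D_0(\M\ZZ)\ar[d]\\ \Perf(\one[\rho^{-1}])\ar[r]&\Perf(\M\ZZ[\rho^{-1}]).}
\]
\end{lemma}
\begin{proof}
Let $X$ be finite \'etale over $F$, with $\Spec F$ among its components.
Then $X$ generates both lower categories.
The upper categories are the filtered unions of the subcategories generated by such $X$.
So it suffices to treat the square of endomorphism ring spectra of $X$.

As $X_+$ is self-dual, $\End_\R(X_+\wedge\R)\simeq\R(X\times X)$ naturally in $\R$.
The four ring spectra are therefore connective.
Their $\pi_0$ form a square of rings, shown on the left, whose underlying square of groups is shown on the right:
\[
\vcenter{\xymatrix{A\ar[r]\ar[d]&A'\ar[d]\\ B\ar[r]&B'}}
\qquad\qquad
\vcenter{\xymatrix{GW(X\times X)\ar[r]^-{\text{rank}}\ar[d]_{\text{signature}}&H^0(X\times X,\ZZ)\ar[d]\\ C(\Sper(X\times X),\ZZ)\ar[r]&C(\Sper(X\times X),\FF_2).}}
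\]
Choose $c$ as in Lemma \ref{lem:forms} for $n=0$.
The subgroup $\mathfrak a=I^c(X\times X)$ is the image of $\eta^c$, so it is a two-sided ideal of $A$.
It maps bijectively onto the ideal $2^cB$.
Hence $A$, $B$, $A/\mathfrak a$ and $B/2^c$ form a Milnor square.
The kernel of $A\to A'$ is the image of $\eta$, so its $c$th power lies in $\mathfrak a$.
Moreover $B'=B/2$.
Thus $A/\mathfrak a\to A'$ and $B/2^c\to B'$ are quotients by nilpotent ideals.
Excision and nil-invariance finish the proof.
\end{proof}

\begin{theorem}\label{thm:real}
For every perfect field $F$ and every continuous truncating invariant $E$, inverting $\rho$ gives an equivalence
\[
E(\one,\M\ZZ)\xrightarrow{\ \simeq\ }E(\one[\rho^{-1}],\M\ZZ[\rho^{-1}])\simeq C\bigl(\Sper F,E(\ZZ,\FF_2)\bigr).
\]
\end{theorem}
\begin{proof}
Write $F$ as the filtered union of the perfect closures of its finitely generated subfields.
The four ring spectra are stable under these base changes, and their categories of compact modules commute with the colimit \cite{CD}.
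By Proposition \ref{prop:layers} and continuity of $E$, we may assume that $F$ is such a perfect closure.

Lemmas \ref{lem:nil} and \ref{lem:positive} show that $E$ inverts $\Q_n(\one)\to\Q_n(\M\ZZ)$ for $n\geq1$.
Smashing with $\G^q$ is a compatible autoequivalence of the four module categories, so Lemma \ref{lem:zero} also holds for $\G^q\wedge\D_0$.
Lemma \ref{lem:assembly} gives the first equivalence.

The two $\rho$-inverted categories are generated by their units.
The endomorphism ring spectra are connective, with $\pi_0$ equal to $C(\Sper F,\ZZ)$ and $C(\Sper F,\FF_2)$.
Writing $\Sper F$ as a limit of finite sets gives the second equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The cofiber sequence is the case $E=\Kinf/p$.
It remains to see that $\Kinf(\ZZ)/p\to\Kinf(\FF_2)/p$ is never an equivalence.
We use the low degree calculations of \cite{HM}.
For odd $p$ the target is $\K(\FF_2)/p$, which is connective, while $\pi_{-2}$ of the source is $\pi_{-1}(\TC(\ZZ)/p)\neq0$.
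For $p=2$ the target is concentrated in degree $-2$.
The source has $\pi_0\neq0$, because the trace on $\pi_1$ modulo $2$ is the nonsurjective map $\ZZ^\times\to\ZZ_2^\times/2$.
\end{proof}

\begin{remark}\label{rem:inverted}
We have $A_n(\R[1/p],X)=A_n(\R,X)[1/p]$, since $\ell$ preserves colimits.
A nonreal field is a filtered union of finitely generated nonreal fields.
The last assertion of Lemma \ref{lem:positive} therefore gives $E(\one[1/p],\M\ZZ[1/p])=0$ for every nonreal perfect $F$, by the same proof with $\C=\C'=0$.
\end{remark}

\section{Calculations}\label{sec:calc}

\subsection{The first $p$-torsion and motivic Hochschild homology}

Let $F$ and $p$ be as in Theorem \ref{thm:C}.
In this subsection all motivic spectra are localized at $p$.
Then $\eta=0$, so $\pi_0\one\cong\pi_0\M\ZZ$.
The cofiber $\overline{\M\ZZ}=\Sigma\I$ of the unit is rationally trivial \cite[\S16.2]{CD}.

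\begin{lemma}\label{lem:first}
The spectra $\overline{\M\ZZ}$ and $P=\M\ZZ\wedge\overline{\M\ZZ}$ are $(p-1)$-connective, and
\[
\pi_{p-1}\overline{\M\ZZ}\xrightarrow{\ \cong\ }\pi_{p-1}P\cong\pi_0(\G^{p-1}\wedge\M\FF_p).
\]
In particular, $\pi_{p-2}(\I(F))\cong K^M_{p-1}(F)/p$.
\end{lemma}
\begin{proof}
By \cite{HKO} and \cite[\S5]{Hoy}, the $\M\FF_p$-module $P/p$ is free on the nonconstant monomials in the conjugate Milnor generators $\xi_i$ and $\tau_i$ with $i\geq1$, the $\tau_i$ being exterior.
The Bockstein of $\tau_1$ is $\xi_1$, up to sign.
A generator of bidegree $(a,b)$ contributes an $(a-b)$-connective summand.
This number is $p-1$ for $\xi_1$, it is $p$ for $\tau_1$, and it is at least $2p-2\geq p+1$ for every other monomial.

By self-duality of the Moore spectrum, $\tau_1$ defines a map of $\M\ZZ$-modules
\[
\varphi\colon\Sigma^{2p-2,p-1}\M\FF_p\longrightarrow P
\]
whose reduction modulo $p$ is the inclusion of the summands on $\xi_1$ and $\tau_1$.
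The cofiber of $\varphi$ is rationally trivial and is $(p+1)$-connective modulo $p$.
Hence it is $p$-connective.
Thus $P$ is $(p-1)$-connective and $\pi_{p-1}\varphi$ is surjective.
It is also injective, as one sees after mapping to $P/p$.

If a spectrum $N$ is $j$-connective, then $\pi_j(\M\ZZ\wedge N)\cong\pi_0\M\ZZ\otimes\pi_jN\cong\pi_jN$.
Applying this to $N=\overline{\M\ZZ}$ for $j=0,\dots,p-1$ proves the rest.
\end{proof}

Recall from \cite{DHOO} that $\MHH(\R)=\R\wedge_{\R\wedge\R^{\mathrm{op}}}\R$.
It is the trace of the identity of $\Mod(\R)$, regarded as an $\SH(F)$-linear category.
Since $p$ is invertible in $F$, compact $p$-local motivic spectra are dualizable \cite[Appendix B]{LYZ}.
The action functor $\SH(F)\otimes\Mod(\R)\to\Mod(\R)$ therefore has an $\SH(F)$-linear right adjoint that preserves colimits.
Functoriality of traces \cite{HSS} gives the second of the natural maps
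\begin{equation}\label{eq:dennis}
\K(\R)\longrightarrow\THH(\R)\longrightarrow\MHH(\R)(F),
\end{equation}
the first being the Dennis trace; compare \cite[\S5]{HO}.
On the thick subcategory $\Perf(\R(F))$ generated by $\R$, the second map is the evident map of cyclic bar constructions $\THH(\R(F))\to\MHH(\R)(F)$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
The fiber $\I$ is $(p-2)$-connective by Lemma \ref{lem:first}.
The vanishing follows from Corollary \ref{cor:connectivity}.

Let $\overline{\MHH}(\R)$ be the cofiber of $\R\to\MHH(\R)$.
The circle action gives a natural suspension map $\sigma\colon\Sigma\R\to\overline{\MHH}(\R)$.
Since $\overline{\MHH}(\one)=0$, passing to relative terms in $\sigma$ and in \eqref{eq:dennis} gives maps
\[
\pi_{p-2}(\I(F))\xrightarrow{\ \sigma\ }\pi_p\bigl(\overline{\MHH}(\M\ZZ)(F)\bigr)\xleftarrow{\ t\ }\K_{p-1}(\one,\M\ZZ).
\]
The skeletal filtration of $\overline{\MHH}(\M\ZZ)$ has quotients $\Sigma^s\M\ZZ\wedge\overline{\M\ZZ}^{\wedge s}$ for $s\geq1$, and these are $sp$-connective.
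So the middle group is $\pi_{p-1}(P(F))$, and $\sigma$ is the isomorphism of Lemma \ref{lem:first}.

Put $A=\one(F)$ and $A'=\M\ZZ(F)$.
An element $x\in\pi_{p-2}(\I(F))$ defines a class $1+x$ in $\pi_{p-2}$ of the fiber of $GL_1(A)\to GL_1(A')$.
This yields a homomorphism
\[
u\colon\pi_{p-2}(\I(F))\longrightarrow\K_{p-1}(A,A')\longrightarrow\K_{p-1}(\one,\M\ZZ).
\]
The Dennis trace sends a unit $g$ to the Hochschild $1$-simplex $g^{-1}\otimes g$ \cite{DGM}.
Modulo the $0$-skeleton it thus sends $1+x$ to $\pm\sigma x$.
Hence $tu=\pm\sigma$ is an isomorphism, and $u$ is split injective.
\end{proof}

\subsection{Algebraically closed fields}

Let $F\subseteq\CC$ be algebraically closed, and let $\Be$ be Betti realization.
Levine \cite[\S7]{Lev} proves that
\begin{equation}\label{eq:levine}
N(F)\longrightarrow\Be N
\end{equation}
is an equivalence for $N=X_+/m$, with $X$ smooth and $m\geq1$.
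Both sides preserve colimits, so it is an equivalence for every effective, rationally trivial $N$.
We also use that the zero slice of $\one$ is $\M\ZZ$, that all slices are $\M\ZZ$-modules, and that $\Be\M\ZZ$ is the Eilenberg--Mac Lane spectrum of $\ZZ$; see \cite{Lev}.

The purity theorem \cite{LMMT} implies the following for $n\geq1$.
A map of ring spectra that is a $T(i)$-equivalence for $0\leq i\leq n$ induces a $T(n)$-equivalence on $K$-theory.
Here $T(0)$ is rational homology.

\begin{proof}[Proof of Theorem \ref{thm:D}(i)]
Fix the prime $p$.
Each category $\C$ in \eqref{eq:betti} sits in an exact sequence $\C_{\mathrm{tors}}\to\C\to\C[1/p]$, where $\C_{\mathrm{tors}}$ consists of the objects killed by a power of $p$.
We treat the two outer squares separately.

After inverting $p$, topological Hochschild homology vanishes modulo $p$, and so does $\TC$.
By Remark \ref{rem:inverted} and the classical theorem for $\Sph[1/p]\to\ZZ[1/p]$, both horizontal maps are then equivalences on $\K/p$.

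In the torsion categories on the right, the endomorphism ring spectra are $\ZZ$-algebras killed by a power of $p$.
They are $T(i)$-acyclic for all $i\geq0$.
By purity and passage to filtered colimits, the $K$-theory of both categories is $T(n)$-acyclic.

It remains to compare the torsion categories on the left.
Let $M\in\Perf(\one)_{\mathrm{tors}}$ have $\one/p$ as a summand, so that $\Be M$ generates $\Perf(\Sph)_{\mathrm{tors}}$.
The map $\End(M)\to\End(\Be M)$ is \eqref{eq:levine} for the compact torsion spectrum $N=M^\vee\wedge M$.
For the effective cover $f_0N$, the map \eqref{eq:levine} is an equivalence.
The cofiber of $f_0N\to N$ is a finite extension of torsion slices.
Their sections and their realizations are torsion $\ZZ$-modules, hence $T(i)$-acyclic for all $i\geq0$.
By purity, $\K(\End M)\to\K(\End\Be M)$ is a $T(n)$-equivalence.
Now take the filtered colimit over $M$.

For $n\geq2$, the right column of \eqref{eq:betti} consists of $\K(\ZZ)$-modules, and $L_{T(n)}\K(\ZZ)=0$ by Mitchell's theorem; see \cite{LMMT}.
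\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(ii)]
Repeat Definition \ref{def:filtration} using only $X=\Spec F$.
The $n$th cellular layer is the category of perfect modules over $(\ell\R)(F)$, where $\ell$ now kills $\G^i\wedge\R$ for $1\leq i\leq n$.
The proof of Lemma \ref{lem:assembly} applies to this filtration and $E=\K$, since $\K$ preserves all filtered colimits.

The fiber $\I$ of $\one\to\M\ZZ$ is rationally trivial, and $\G^{-1}\wedge\I$ is effective.
By \eqref{eq:levine} for $\I$ and the equality $\M\ZZ(F)=\ZZ$, Betti realization identifies the zeroth layers with $\Perf(\Sph)$ and $\Perf(\ZZ)$.
The same holds for their twists by $\G^q$.

Let $n\geq1$.
The spectrum $\M\ZZ$ is local, because motivic cohomology vanishes in negative weights.
To see that the two $n$th layers agree, it thus suffices to prove $(\ell\I)(F)=0$.
Both $\ell\I$ and $\G^{-1}\wedge\ell\I$ are effective, since $\ell\I$ is built from $\I$ and the $\G^i$ with $i\geq1$.
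They are rationally trivial, since $\ell$ preserves colimits.
Two applications of \eqref{eq:levine} give
\[
(\ell\I)(F)\simeq\Be(\ell\I)\simeq\Sigma\Be(\G^{-1}\wedge\ell\I)\simeq\Sigma(\G^{-1}\wedge\ell\I)(F)=0.
\]
So the cellular square is cartesian.

Finally, the modules $\G^q\wedge\M\ZZ$, for $q\in\ZZ$, are semiorthogonal and have endomorphism ring spectra $\ZZ$.
The upper right corner is therefore $\bigoplus_{q\in\ZZ}\K(\ZZ)$.
The summand $q=0$ maps to $\K(\ZZ)$ by the identity, which gives the stated formula.
\end{proof}

\begin{footnotesize}
\begin{thebibliography}{99}
\bibitem{AK} J.~K.~Arason and M.~Knebusch, \emph{\"Uber die Grade quadratischer Formen}, Math. Ann. 234 (1978).
\bibitem{Bac} T.~Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos. Math. 154 (2018).
\bibitem{Bon1} M.~V.~Bondarko, \emph{Motivically functorial coniveau spectral sequences; direct summands of cohomology of function fields}, arXiv:0812.2672.
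\bibitem{Bon2} M.~V.~Bondarko, \emph{Intersecting the dimension filtration with the slice one for (relative) motivic categories}, arXiv:1603.09330.
\bibitem{BK} M.~V.~Bondarko and D.~Z.~Kumallagov, \emph{Smooth weight structures and birationality filtrations on motivic categories}, arXiv:2106.01464.
\bibitem{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.
\bibitem{CMM} D.~Clausen, A.~Mathew and M.~Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021).
\bibitem{DGM} B.~I.~Dundas, T.~G.~Goodwillie and R.~McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.
\bibitem{DHOO} B.~I.~Dundas, M.~A.~Hill, K.~Ormsby and P.~A.~{\O}stv{\ae}r, \emph{Hochschild homology of mod-$p$ motivic cohomology over algebraically closed fields}, arXiv:2204.00441.
\bibitem{EKM} R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc., 2008.
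\bibitem{EHKSY1} E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo and M.~Yakerson, \emph{Motivic infinite loop spaces}, Camb. J. Math. 9 (2021).
\bibitem{EHKSY2} E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo and M.~Yakerson, \emph{Framed transfers and motivic fundamental classes}, J. Topol. 13 (2020).
\bibitem{ES} E.~Elmanto and V.~Sosnilo, \emph{On nilpotent extensions of $\infty$-categories and the cyclotomic trace}, Int. Math. Res. Not. (2022), arXiv:2010.09155.
\bibitem{GP} G.~Garkusha and I.~Panin, \emph{Framed motives of algebraic varieties (after V.~Voevodsky)}, J. Amer. Math. Soc. 34 (2021).
\bibitem{HO} H.~Heine and P.~A.~{\O}stv{\ae}r, \emph{Additive motivic $K$-theory}, arXiv:2612.32192.
\bibitem{HM} L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology 36 (1997).
\bibitem{Hoy} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. 702 (2015).
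\bibitem{HKO} M.~Hoyois, S.~Kelly and P.~A.~{\O}stv{\ae}r, \emph{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. 19 (2017).
\bibitem{HSS} M.~Hoyois, S.~Scherotzke and N.~Sibilla, \emph{Higher traces, noncommutative motives, and the categorified Chern character}, Adv. Math. 309 (2017).
\bibitem{KS} B.~Kahn and R.~Sujatha, \emph{Birational motives, II: triangulated birational motives}, Int. Math. Res. Not. (2017).
\bibitem{LMMT} M.~Land, A.~Mathew, L.~Meier and G.~Tamme, \emph{Purity in chromatically localized algebraic $K$-theory}, J. Amer. Math. Soc. 37 (2024).
\bibitem{LT} M.~Land and G.~Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. 190 (2019).
\bibitem{Lev} M.~Levine, \emph{A comparison of motivic and classical stable homotopy theories}, J. Topol. 7 (2014).
\bibitem{LYZ} M.~Levine, Y.~Yang and G.~Zhao, \emph{Algebraic elliptic cohomology theory and flops I}, with an appendix by J.~Riou, Math. Ann. 375 (2019).
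\bibitem{Mor} F.~Morel, \emph{An introduction to $\mathbb{A}^1$-homotopy theory}, ICTP Lect. Notes 15 (2004); \emph{$\mathbb{A}^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.
\bibitem{OVV} D.~Orlov, A.~Vishik and V.~Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. 165 (2007).
\bibitem{Ron} O.~R\"ondigs, \emph{The Grothendieck ring of varieties and algebraic $K$-theory of spaces}, arXiv:1611.09327.
\bibitem{RO} O.~R\"ondigs and P.~A.~{\O}stv{\ae}r, \emph{Modules over motivic cohomology}, Adv. Math. 219 (2008).
\end{thebibliography}
\end{footnotesize}

\end{document}
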